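\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Global solutions and scattering for the radial wave equation with rough Gaussian data: all powers and the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the radial defocusing wave equation on $\R^3$ with nonlinearity $|f|^\alpha f$. The data are the Gaussian data for which de Suzzoni proved global existence and scattering when $2\le\alpha<3$. We construct global solutions for every $\alpha>0$, and show that they scatter to a non-trivial free wave exactly when $\alpha>1$. They are unique for $\alpha<4$. For $\alpha=4$ the data are critical for the scaling and the Gibbs density vanishes. In this case we prove that there is exactly one solution compatible with finite speed of propagation, provided the amplitude of the Gaussian field is below an explicit constant.
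\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to solve the equation
\begin{equation}\label{nlw}
\partial_t^2f-\Delta f+|f|^\alpha f=0\quad\text{on }\R\times\R^3,\qquad (f,\partial_tf)|_{t=0}=(f_0,f_1),
\end{equation}
globally in time, for real radial random data of infinite energy, including at powers $\alpha$ for which the usual Gibbs measure is not available.

\smallskip

On the unit ball, Burq and Tzvetkov \cite{BT} obtained global solutions for radial Gibbs data when $\alpha<3$. Bourgain and Bulut \cite{BB} reached $\alpha<4$, which is the whole range where the Gibbs density is not zero. On $\R^3$, de Suzzoni \cite{dS} used the Penrose transform to define data with the same local behaviour. She proved almost sure global existence and scattering for $2\le\alpha<3$. An infinite volume Gibbs measure for $\alpha=2$ was studied by Xu \cite{Xu}.

\smallskip

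Near the origin, all these data look like $W(r)/r$, where $W$ is a Brownian motion. The law of this function is invariant under the scaling of the quintic equation, $\alpha=4$. At this power, nothing is gained from short times or high frequencies, and $r^{1/2}f_0$ is almost surely unbounded. This differs from the quintic results of Oh and Pocovnicu \cite{OP} and Bringmann \cite{Br}. Their randomizations put the free evolution in $L^5_tL^{10}$, whereas here it does not even take values in $L^6_{\rm loc}$. We know of no earlier uniqueness result for such data at $\alpha=4$.

\smallskip

We use no invariant measure. The incoming part of the free wave is a Brownian path in the variable $t+r$, so \eqref{nlw} can be read as a stochastic differential equation in that variable. Weighted energy identities then contain a martingale whose bracket is controlled by their own positive terms. The Brownian description of the data and the use of H\"older norms appear in \cite{Xu}. The weighted identities come from the $r^p$ method of Dafermos and Rodnianski \cite{DR}, developed for \eqref{nlw} with finite energy by Yang \cite{Y} and Wei and Yang \cite{WY}. For $\alpha=4$, we weight the distance between two solutions by an average of exponentials of their energy fluxes. Weighting a distance by an exponential Lyapunov function is a known device for dissipative stochastic equations \cite{HM}.

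\medskip

We now state the results. Let $e_n(R)=\frac1{\sqrt2\,\pi}\frac{\sin nR}{\sin R}$ be the zonal eigenfunctions on $S^3$, normalized in $L^2(S^3)$ as in \cite[Section 3.1]{dS}. Let $h_n,l_n$ be independent standard real Gaussian variables. For an amplitude $a>0$, and with $R=2\arctan r$, set
\begin{equation}\label{data}
f_0=\frac{2a}{1+r^2}\sum_{n\ge1}\frac{h_n}{n}e_n(R),\qquad f_1=\frac{4a}{(1+r^2)^2}\sum_{n\ge1}l_ne_n(R).
\end{equation}
For $a=1$, the law of $(f_0,f_1)$ has the same null sets as the measure of \cite{dS}. Let $f_L$ be the free evolution of these data.

A radial function $f\in L^3_{\rm loc}(\R\times\R^3)$ is a \emph{weak solution} if $|f|^{\alpha+1}$ is locally integrable in $\{r>0\}$ and, for both signs,
\[
(\partial_t^2-\Delta)\big(1_{\pm t>0}(f-f_L)\big)=-1_{\pm t>0}|f|^\alpha f\quad\text{in }\mathcal D'(\{r>0\}).
\]
The equation then holds across $r=0$, with the nonlinearity taken as a principal value. Indeed, a smooth cut-off at $r\sim\eta$ produces an error bounded by the local $L^3$ norm of $f-f_L$ on $\{r\lesssim\eta\}$.

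For $\alpha\le4$, a weak solution is \emph{strong} if $rf$ is continuous and $r^{1/2+\theta}f$ is locally bounded for all $\theta>0$. Its nonlinearity is then locally integrable everywhere. A random strong solution is \emph{causal} if each $f(t,r)$ is almost surely a measurable function of the data in the ball of radius $|t|+r$.

\begin{theo}\label{main}
For the data \eqref{data}, the following holds.
\begin{itemize}
\item For all $\alpha>0$ and $a>0$, equation \eqref{nlw} has almost surely a global weak solution.
\item For $0<\alpha\le4$ and all $a>0$, it has almost surely a global strong solution. If $\alpha<4$, this strong solution is unique.
\item For $\alpha=4$ and $a\le1/3$, it has a causal global strong solution $f$, and any two such solutions coincide almost surely. Moreover, let $f^\eps$ solve the Dirichlet problem in $\{r>\eps/2\}$ with the same data, extended by $0$. Then $rf^\eps\to rf$ locally uniformly, in probability, as $\eps\to0$.
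\end{itemize}
\end{theo}

The condition $a\le1/3$ does not make the data small. For every $a>0$, almost surely $f_0\notin L^2\cup L^6$ \cite{dS}. By the Cameron--Martin theorem, one may also add to \eqref{data} any smooth compactly supported radial data. The constant $1/3$ is not optimized. We do not prove uniqueness when $\alpha=4$ and $a>1/3$ (in particular for $a=1$), nor when $\alpha>4$.

\smallskip

We say that $f$ has the \emph{radiation field} $\Lambda$ if $u\mapsto(t-u)f(t,t-u)$ converges to $\Lambda$ in $L^2_{\rm loc}(\R)$ as $t\to+\infty$.

\begin{theo}\label{scat}
Let $a>0$, and let $f$ be the solution constructed in Theorem \ref{main}. Almost surely, the following holds.
\begin{itemize}
\item If $\alpha>1$, there is a radial free wave $f_+$ such that $f$ and $f_+$ have the same non-zero radiation field, and
\[
\sup_{r_0\ge1}\|f(t)-f_+(t)\|_{L^2(\{r_0<r<r_0+1\})}\longrightarrow0\quad\text{as }t\to+\infty .
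\]
\item If $1<\alpha\le4$, then for $t\ge1$ and every $\gamma<1/2$,
\[
r|f-f_+|(t,r)\le C\min(1,r)^\gamma(t+r)^{-\kappa}.
\]
Here $\kappa=\alpha-1$ if $\alpha\ge2$, and $\kappa$ is any number less than $\frac{\alpha-1}2$ if $\alpha<2$. In particular, $\|f(t)-f_+(t)\|_{L^p}=O(t^{-\kappa})$ for $3<p<6$.
\item If $\alpha\le1$, no weak solution has a non-zero radiation field.
\end{itemize}
\end{theo}

For comparison, the rate in \cite{dS} is $t^{-2/p}$ in $L^p$, for $2\le\alpha<3$ and $\max(\frac{3\alpha}2,4)<p<\frac92$.

\paragraph{Plan of the paper}
Section 2 rewrites the problem in null coordinates and lists the stochastic tools. Section 3 contains the a priori estimates and the construction of solutions. Section 4 proves uniqueness, first for $\alpha<4$ and then for $\alpha=4$. Section 5 proves Theorem \ref{scat}.

\section{Preliminaries}

\subsection{The Penrose data in null coordinates}

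The law of the data is invariant under $f_1\mapsto-f_1$, so we only consider $t\ge0$. We write $\jp s=1+|s|$ and
\[
u=t-r,\quad v=t+r,\quad x=v-u=2r,\quad D=\{|u|\le v\},\quad D_T=D\cap\{v\le T\}.
\]
A \emph{ray} is a line on which $u$ is constant.

\begin{lemma}
We have $rf_L=\frac a{\sqrt{4\pi}}z$ with $z(u,v)=G(v)-G(u)$. Here $G(s)=b(\arctan s)$, and $b$ is a standard Brownian bridge on $[-\frac\pi2,\frac\pi2]$.
\end{lemma}

\begin{proof}
Set
\[
b(\theta)=\frac1{\sqrt{2\pi}}\sum_{n\ge1}\frac{h_n\sin2n\theta+l_n((-1)^n-\cos2n\theta)}{n}.
\]
This is the primitive, vanishing at $-\pi/2$, of a white noise with its constant mode removed. Hence it is a Brownian bridge. Since $\sin R=2r/(1+r^2)$, the data of $\frac a{\sqrt{4\pi}}z$ are $(rf_0,rf_1)$.
\end{proof}

In particular, knowing the data in the ball of radius $v$ amounts to knowing the increments of $G$ on $[-v,v]$.

\begin{definition}
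We set $w=\sqrt{4\pi}\,rf/a$, $\lambda=\frac14(a/\sqrt\pi)^\alpha$, and
\[
F=\frac{\lambda|w|^{\alpha+2}}{(\alpha+2)x^\alpha},\quad N=\frac{\lambda|w|^\alpha w}{x^\alpha},\quad N'=\frac{\lambda(\alpha+1)|w|^\alpha}{x^\alpha},\quad q(u,v)=-\int_{-v}^uN(u',v)\,du' .
\]
We extend $q$ by $0$ to $t<0$. We write $F_0(v)$ for the value of $F$ at $(-v,v)$ when $w=z$.
\end{definition}

Equation \eqref{nlw} becomes $\partial_u\partial_vw=-N$. By Duhamel's formula, for $\alpha\le4$ a strong solution is a continuous function $w$ on $D$ such that
\begin{equation}\label{class}
|w|\le C_{T,\gamma}\,x^\gamma\quad\text{on }D_T,\quad\text{for all }T>0\text{ and }0<\gamma<\tfrac12,
\end{equation}
\begin{equation}\label{duh}
w(u,v)=z(u,v)+\int_{|u|}^vq(u,v')\,dv' .
\end{equation}
The integral converges, because \eqref{class} with $\gamma=9/20$ gives
\begin{equation}\label{rough}
|N|\le Cx^{-7/4},\qquad|q|\le Cx^{-3/4}\qquad\text{on }D_T.
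\end{equation}

\subsection{Stochastic tools}

We refer to \cite{RY} for stochastic calculus. Let $\mathcal F_v$ be the completed filtration generated by $G(s)$, $s\le v$. We say that $w$ is \emph{adapted} if $w(u,v)$ is $\mathcal F_v$-measurable for all $(u,v)\in D$. Causal solutions are adapted. We write $\|\cdot\|_n$ for the norm of $L^n(\PP)$.

We use the following standard properties of the bridge. Its paths are $\gamma$-H\"older for all $\gamma<1/2$. For $v\ge0$,
\begin{equation}\label{sde}
dG=\sigma\,dB-cG\,dv,\qquad\sigma^2=\frac1{1+v^2},\qquad c=\frac{\sigma^2}{\pi/2-\arctan v}\lesssim\jp v^{-1},
\end{equation}
where $B$ is an $\mathcal F_v$-Brownian motion. Moreover,
\begin{equation}\label{mom}
\|G(v)\|_n\le C_n\jp v^{-1/2},\qquad\|z(-v,v)\|_n\le C_nv^{1/2}\jp v^{-1}.
\end{equation}
For each $T$, there is a probability $\Q$ equivalent to $\PP$ under which $b$ is a Brownian motion up to time $\arctan T$. Under $\Q$, the process $G$ is a martingale on $[0,T]$ with bracket $\sigma^2dv$.

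The symbol $d$ always denotes the It\^o differential in $v$ along a ray. When we integrate such differentials with respect to $u$, we use the stochastic Fubini theorem, after stopping so that the integrands of $dG$ are bounded. An inequality between differentials means that the martingale parts agree and the drifts are ordered.

\section{Existence of global solutions on a set of full measure}

\subsection{Approximation and weighted energy inequality}

\begin{definition}
Let $\eps>0$. Set $z^\eps=z$ if $u\le-\eps/2$, and $z^\eps=G(v)-G(\min(v,u+\eps))$ otherwise. We denote by $w^\eps$ the locally bounded solution of
\begin{equation}\label{approx}
w(u,v)=z^\eps(u,v)+\int_{|u|}^v1_{v'-u\ge\eps}\,q(u,v')\,dv' .
\end{equation}
\end{definition}

This is the Dirichlet problem in $\{r>\eps/2\}$. We have $w^\eps=0$ for $x<\eps$, and $dw^\eps=dG+q\,dv$ for $x>\eps$. The nonlinearity is no longer singular, so Picard iteration gives a unique adapted solution up to a stopping time $v^*$. If $v^*$ is finite, $w^\eps$ is unbounded on $\{v<v^*\}$. The value $w^\eps(u,v)$ depends only on the increments of $G$ on $[-v,v]$. By Gronwall's lemma,
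\begin{equation}\label{ext}
\text{all the }w^\eps\text{ with }\eps\le\eta\text{, and all strong solutions, agree on }\{u\le-\eta/2\}.
\end{equation}

Fix $0<p<\alpha$ and $|U|<V$. For $0\le v\le V$, put
\[
m=\Big(\frac{v-u}{V-u}\Big)^p,\qquad m_0(v)=m(-v,v)\le\min\Big(1,\frac{2v}V\Big)^p,\qquad I_v=[-v,\min(U,v)].
\]
The interval $I_v$ may be empty. Since $m$ is non-increasing in $u$, the measure
\[
\pi_v=-\partial_um\,du+m\,\delta_{\min(U,v)}
\]
on $I_v$ is positive, with mass at most $m_0$. Set
\[
M(v)=\int_{I_v}mF\,du,\qquad H(v)=\int_{I_v}mN\,du,\qquad Q(v)=\int_{I_v}q^2\,d\pi_v .
\]

\begin{lemma}\label{energy}
Let $w=w^\eps$, or let $\alpha=4$, $p=2$ and $w$ be an adapted strong solution. Then $H^2\le m_0Q$, and
\begin{equation}\label{ito}
dM+\Big[(\alpha-p)\int_{I_v}\frac{mF}x\,du+\frac Q2\Big]dv\le\Big[m_0F_0+\frac{\sigma^2}2\int_{I_v}mN'\,du\Big]dv+H\,dG .
\end{equation}
\end{lemma}

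\begin{proof}
On each ray, It\^o's formula gives
\begin{equation}\label{ray}
d(mF)=\Big[(p-\alpha)\frac{mF}x+mNq+\frac{\sigma^2}2mN'\Big]dv+mN\,dG .
\end{equation}
For $w^\eps$ this also holds when $x<\eps$, where every term vanishes. A ray starts at $v=|u|$, with $mF\le m_0F_0$ if $u<0$ and $mF=0$ if $u\ge0$.

We integrate \eqref{ray} over $u\le U$. Since $N=-\partial_uq$ and $q(-v,v)=0$, integration by parts gives
\[
\int_{I_v}mNq\,du=-\frac Q2,\qquad H=-\int_{I_v}q\,d\pi_v .
\]
The first identity yields \eqref{ito}. The second yields $H^2\le m_0Q$, by Cauchy--Schwarz.

For a strong solution, \eqref{class} and \eqref{rough} show that $mF$, $mN$, $mq$ and $mq^2$ vanish at $x=0$, and that the drift in \eqref{ray} is $O(x^{-1/2})$. The same computation therefore applies.
\end{proof}

\begin{proposition}\label{moments}
The solutions $w^\eps$ are almost surely global. Let $\max(0,\frac\alpha2-1)<p<\alpha$, and set
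\begin{gather*}
S=\int_0^V\Big[(\alpha-p)\int_{I_v}\frac{mF}x\,du+\frac Q2\Big]dv,\\
\Theta=\jp V^{-p}+\jp V^{-\alpha-2}\Big(V^{2-\alpha/2}+\int_{V-U}^{2V}y^{1-\alpha/2}dy\Big).
\end{gather*}
Then $\E S\le C\Theta$. If $p\le2$, then $\|S\|_n\le C_n\Theta$ for all $n<\infty$. The constants do not depend on $\eps,U,V$.
\end{proposition}

\begin{proof}
We first work up to stopping times increasing to $v^*$, before which $w^\eps$ is bounded. Young's inequality gives
\[
\frac{\sigma^2}2N'+|cGN|\le\frac{\alpha-p}2\,\frac Fx+Cg,\qquad g=x^{-\alpha/2}\sigma^{\alpha+2}+x|cG|^{\alpha+2}.
\]
Hence, by \eqref{ito} and \eqref{sde},
\begin{equation}\label{S}
\frac S2\le\Xi+\int H\sigma\,dB,\qquad\Xi=\int_0^V\Big[m_0F_0+C\int_{I_v}mg\,du\Big]dv .
\end{equation}
By \eqref{mom} and $x\le2v$, we have
\[
\|g\|_n\lesssim x^{-\alpha/2}\jp v^{-\alpha-2},\qquad\|F_0\|_n\lesssim v^{1-\alpha/2}\jp v^{-\alpha-2}.
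\]
For $v\le V/2$ we use $m\le(2x/V)^p$ and integrate first in $u$. For $v\ge V/2$ we integrate first in $v$. Since $\frac\alpha2-1<p<\alpha$, we obtain
\[
\|\Xi\|_n\lesssim\int_0^V\Big(\frac vV\Big)^p\frac{v^{1-\alpha/2}}{\jp v^{\alpha+2}}\,dv+\jp V^{-\alpha-2}\int_{-V}^U(V-u)^{1-\alpha/2}du\lesssim\Theta .
\]
Taking expectations in \eqref{S} gives $\E S\lesssim\Theta$.

If $p\le2$, then $m_0\sigma^2\lesssim\jp V^{-p}$. The bracket of the martingale in \eqref{S} is then at most $C\jp V^{-p}S$. The Burkholder--Davis--Gundy inequality gives $\|S\|_n\lesssim\Theta+\Theta^{1/2}\|S\|_n^{1/2}$, so $\|S\|_n\lesssim\Theta$.

By monotone convergence, these bounds hold up to $\min(v^*,V)$. Take $V>\eps$ and $U=V-\eps$. We find that $N$ is almost surely integrable on $D_V\cap\{v<v^*\}$. By \eqref{approx}, $w^\eps$ is bounded on this set, so $v^*>V$.
\end{proof}

\subsection{Pointwise bounds for $\alpha\le4$}

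\begin{definition}
Let $\nu_\alpha=\frac12\min(\alpha-1,1)$. For $u\in\R$ and $X\in2^{\Z}$, set $\varrho=1+|u|+X$ and
\[
A(u,X)=\int_{u+X/2}^{u+X}|q(u,v)|\,dv,\qquad K_{\gamma,\nu}(w)=\sup_{u,X}\Big(\frac\varrho X\Big)^\gamma\varrho^\nu A(u,X).
\]
\end{definition}

By \eqref{approx}, we have
\begin{equation}\label{sum}
|w^\eps-z^\eps|(u,v)\le\sum_{X<2x}A(u,X).
\end{equation}
The same bound holds for $|w-z|$ when $w$ is a strong solution.

\begin{proposition}\label{point}
Let $\alpha\le4$, $0<\gamma<\frac12$ and $\nu<\nu_\alpha$. Then $\sup_\eps\E K_{\gamma,\nu}(w^\eps)<\infty$.
\end{proposition}

\begin{proof}
Take $p$ slightly smaller than $\min(\alpha,2)$, $U=u$ and $V=u+X$. If $V\le|u|$, then $A=0$. Otherwise $\jp V\sim\varrho$, and $\Theta\lesssim\varrho^{-p}\log(4\varrho/X)$ because $\alpha\le4$.

The Dirac mass in $\pi_v$ and the Cauchy--Schwarz inequality give $A^2\lesssim XS$. With $\Pi=\varrho^2/X$, Proposition \ref{moments} therefore yields
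\[
\|A(u,X)\|_n\le C_n(X/\varrho)^\gamma\varrho^{-\nu}\,\Pi^{-\theta}
\]
for some $\theta>0$ independent of $n$.

It remains to take the supremum. By \eqref{sum}, $\|w^\eps(u,v)\|_n\le C_n\jp v$. Hence $\|N\|_n+\|q\|_n\le C_nx^{-\alpha}\jp v^{\alpha+2}$. Moreover,
\[
|\partial_uA|\le|q(u,u+X)|+|q(u,u+X/2)|+\int_{u+X/2}^{u+X}|N|\,dv .
\]
For $j\in\Z$, evaluate $\varrho$ and $\Pi$ at $u=j$, and put $\tilde A=(\varrho/X)^\gamma\varrho^\nu A$ on $[j,j+1]$. Note that $\Pi\ge\max(\varrho,1/X)$. Thus $\|\partial_u\tilde A\|_n\le C_n\Pi^{C_0}$ with $C_0$ independent of $n$, and
\[
\E\sup_{[j,j+1]}\tilde A^n\le\int_j^{j+1}\E\big(\tilde A^n+n\tilde A^{n-1}|\partial_u\tilde A|\big)du\le C_n\Pi^{C_0-(n-1)\theta}.
\]
For large $n$, this is summable in $(j,X)$.
\end{proof}

\subsection{Removing the obstacle}

\begin{proposition}\label{strong}
Let $\alpha\le4$ and $\eps_k\to0$. Almost surely, a random subsequence of $w^{\eps_k}$ converges locally uniformly to a strong solution $w$. This solution satisfies $K_{\gamma,\nu}(w)<\infty$ for all $0<\gamma<\frac12$ and $\nu<\nu_\alpha$.
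\end{proposition}

\begin{proof}
Choose $\gamma_j\uparrow\frac12$, $\nu_j\uparrow\nu_\alpha$ and $c_j>0$ such that $\sum_jc_jK_{\gamma_j,\nu_j}(w^\eps)$ has bounded expectation. By Fatou's lemma, this sum is almost surely bounded along a subsequence.

Along this subsequence, \eqref{class} and \eqref{rough} hold uniformly, by \eqref{sum} and the H\"older continuity of $G$. Therefore, on $D_T$,
\begin{equation}\label{equi}
w^\eps=z+\int_{|u|}^vq\,dv'+O(\eps^{1/4}).
\end{equation}
By \eqref{rough} and $\partial_uq=-N$, the integrals in \eqref{equi} form an equicontinuous family. The Arzel\`a--Ascoli theorem gives a limit. Equation \eqref{duh} and the bounds on $A$ pass to the limit by dominated convergence.
\end{proof}

\begin{proposition}\label{weak}
Let $\alpha>4$. Almost surely, there is a weak solution such that
\begin{equation}\label{mor}
\iint_D\big(x^{-2}|w|^{\alpha+2}+x^{\alpha-2}q^2\big)\,du\,dv<\infty .
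\end{equation}
\end{proposition}

\begin{proof}
Take $p=\alpha-1$, $V\ge1$ and $U=V/2$, so that $\Theta\lesssim V^{-p}$. On $D_{V/2}$, we have
\[
m\gtrsim(x/V)^p,\qquad-\partial_um=\frac{pm(V-v)}{x(V-u)}\ge\frac{pm}{3x}.
\]
Let $V\to\infty$ in Proposition \ref{moments}. The integral \eqref{mor} for $w^\eps$ then has bounded expectation. By Fatou's lemma, it is almost surely bounded along a sequence $\eps\to0$.

We show that this sequence is precompact in $L^1_{\rm loc}(D\cap\{x>0\})$. For $u<0$ it is eventually constant, by \eqref{ext}. For $u>0$, $x>2\eta$ and $\eps<\eta$, write
\[
w^\eps(u,v)=\frac1\eta\int_\eta^{2\eta}w^\eps(u,u+y)\,dy+\frac1\eta\int_\eta^{2\eta}\Big(G(v)-G(u+y)+\int_{u+y}^vq(u,v')\,dv'\Big)dy .
\]
The first term is $O(\eta^{1/(\alpha+2)})$ in $L^{\alpha+2}(du)$, uniformly in $\eps$. The second is a fixed function plus a function bounded in $W^{1,1}$ on bounded sets, because $q$ and $\partial_uq=-N$ are bounded in $L^1(D_T\cap\{x\ge\eta\})$. This proves precompactness.

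We may thus assume that $w^\eps\to w$ almost everywhere. By the $L^{\alpha+2}$ bound, $N$ and $q$ converge in $L^1_{\rm loc}(D\cap\{x>0\})$. The identities
\[
\partial_v\big(1_{t>0}(w^\eps-z)\big)=q,\qquad\partial_uq=-1_{t>0}N
\]
hold in $\{x>\eps\}$, and they pass to the limit. Fatou's lemma gives \eqref{mor}. Finally, \eqref{mor} and H\"older's inequality give $\iint_{D_T}|w|^3/x<\infty$, that is, $f\in L^3_{\rm loc}$.
\end{proof}

\section{Uniqueness of the solutions}

\subsection{Subcritical powers}

\begin{proposition}
If $\alpha<4$, two strong solutions with the same data coincide.
\end{proposition}

\begin{proof}
Let $h=w-\tilde w$, and suppose that $h=0$ on $D_{v_0}$ for some $v_0\ge0$. Gronwall's lemma on $\{u\le v_0-\eta,\ v\ge v_0\}$, for each $\eta>0$, shows that $h=0$ for $u\le v_0$.

Let $\tau\le1$, and let $\|h\|$ be the supremum of $x^{-1/4}|h|$ on the triangle $v_0\le u\le v\le v_0+\tau$. Since $\alpha<4$, \eqref{class} gives $|N-\tilde N|\le Cx^{\theta-2}|h|$ for some $\theta\in(0,\frac12]$. Hence $|q-\tilde q|\le C\|h\|x^{\theta-3/4}$ on the triangle, and \eqref{duh} gives $\|h\|\le C\tau^\theta\|h\|$.

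So $h=0$ on $D_{v_0+\tau}$ for small $\tau$. We conclude by continuity.
\end{proof}

\subsection{The quintic equation: construction of a weighted distance}

In the rest of this section, $\alpha=4$ and $a\le1/3$, so that
\[
\lambda=\frac{a^4}{4\pi^2}\le\frac1{3000}.
\]
We fix $T\ge1$ and work under $\Q$. For each $\eta\in(0,1)$, we consider two functions $w,\tilde w$. Each of them is either some $w^\eps$ with $\eps\le\eta$, or an adapted strong solution independent of $\eta$.

A bar denotes the average over the two solutions, for instance $\bar F=(F+\tilde F)/2$. Set
\[
\mu=\frac{w+\tilde w}{2\sqrt x},\qquad\delta=\frac{w-\tilde w}{2\sqrt x},\qquad k=\frac{q-\tilde q}2 .
\]
By \eqref{ext}, $\delta=k=0$ for $u\le-\eta/2$. We work in the region $u\ge-\eta/2$, $x\ge\eta$, where
\begin{equation}\label{mudelta}
d\mu=\frac{dG+\bar q\,dv}{\sqrt x}-\frac\mu{2x}\,dv,\qquad d\delta=\Big(\frac k{\sqrt x}-\frac\delta{2x}\Big)dv .
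\end{equation}
At fixed $v$, we regard all quantities as functions of $x$. For instance, $\partial_xq=N$.

\begin{definition}
Let $\Phi_0=\frac1{12}\big((\mu+\delta)^6+(\mu-\delta)^6-2\mu^6\big)$ and $\Phi=\Phi_0+270\,\delta^2$. Set
\[
Z(x)=\exp\int_x^{2v}\bar F(y)\,dy,\qquad R(x)=\int_\eta^xs^{1/5}Z(s)\,ds,\qquad\ell(x)=\min\Big(\frac65,\frac{x^{6/5}Z(x)}{R(x)}\Big).
\]
For $v\ge\eta/2$, the weighted distance is
\[
\mathcal E(v)=\int_\eta^{v+\eta/2}x^{-7/8}R\,\Phi(\mu,\delta)\,dx .
\]
\end{definition}

The function $\Phi_0$ is chosen so that
\begin{equation}\label{kx}
\partial_xk=\lambda x^{-3/2}\partial_\delta\Phi_0 .
\end{equation}
Since $R$ is increasing, this will give a good sign to the main term containing $k$. The role of $Z$ is that its martingale part compensates the drift $\bar q$ in \eqref{mudelta}.

\begin{lemma}\label{Phi}
We have $\Phi\ge270\,\delta^2$, $|\partial_\mu\Phi|\le\Phi/\sqrt2$, and
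\[
\frac{\sigma^2}2\partial_\mu^2\Phi-\frac12(\mu\partial_\mu+\delta\partial_\delta)\Phi\le-\frac{23}{24}\Phi .
\]
\end{lemma}

\begin{proof}
Let $P(\xi)=\xi^4+108$. Taylor's formula gives
\[
\Phi=\frac52\delta^2\int_{-1}^1(1-|s|)P(\mu+s\delta)\,ds .
\]
The first claim follows from $P\ge108$. The second follows from $4\sqrt2|\xi|^3\le3\cdot\frac{\xi^4}3+108$, which is the arithmetic-geometric inequality. The third follows from
\[
\frac{\sigma^2}2P''-\frac12\xi P'-P\le6\xi^2-2\xi^4-P\le\frac92-P\le-\frac{23}{24}P.\qedhere
\]
\end{proof}

\begin{lemma}\label{weight}
We have $dR=\mathcal R\,dv-\big(\int_\eta^xs^{1/5}Z\bar q\,ds\big)dG$, where the drift $\mathcal R$ has the following property. For every real $L$ with $|L|\le(2x)^{-1/2}$,
\begin{equation}\label{Rineq}
\mathcal R+L\int_\eta^xs^{1/5}Z(s)\big(\bar q(x)-\sigma^2\bar q(s)\big)ds\le\Big(F_0+\frac1{4x}+\frac{7\ell}{6x}\Big)R+3\eta^{1/5}Z(\eta).
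\end{equation}
\end{lemma}

\begin{proof}
We integrate \eqref{ray} with $p=0$ and $m=1$, and average over the two solutions. Since $\overline{q^2}=\bar q^2+k^2$, It\^o's formula for the exponential gives
\[
\frac{dZ}Z=\Big[F_0-\frac{1-\sigma^2}2\bar q^2-\frac{k^2}2+\int_x^{2v}\Big(\frac{\sigma^2}2\overline{N'}-\frac{4\bar F}y\Big)dy\Big]dv-\bar q\,dG .
\]
In null coordinates, $R=\int_u^{v-\eta}(v-u')^{1/5}Z(u',v)\,du'$. Hence
\[
dR=\Big(\eta^{1/5}Z(\eta)+\frac I5\Big)dv+\int_\eta^xs^{1/5}\,dZ(s)\,ds,\qquad I=\int_\eta^xs^{-4/5}Z(s)\,ds .
\]

We now estimate the left side of \eqref{Rineq}. Write
\[
\bar q(x)-\sigma^2\bar q(s)=(1-\sigma^2)\bar q(s)+\int_s^x\bar N(y)\,dy .
\]
For the first term we use
\[
(1-\sigma^2)\Big(L\bar q(s)-\frac{\bar q(s)^2}2\Big)\le\frac{L^2}2\le\frac1{4x}.
\]
For the second, note that $|L|\le(2y)^{-1/2}$ when $y\le x$. Put $\phi=w(y)/\sqrt y$. Since $|\phi|^5/\sqrt2\le\frac54\phi^4+\frac1{10}\phi^6$, we have for all $y$
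\begin{align*}
\frac{N'}2+\frac{|N|}{\sqrt{2y}}-\Big(4-\frac75\Big)\frac Fy
&=\frac\lambda{y^2}\Big(\frac52\phi^4+\frac{|\phi|^5}{\sqrt2}-\frac{13}{30}\phi^6\Big)\\
&\le\frac\lambda{y^2}\Big(\frac{15}4\phi^4-\frac13\phi^6\Big)\le\frac{100\lambda}{y^2}\le\frac1{30y^2}.
\end{align*}
The same holds for $\tilde w$. Since $\frac15+\frac1{30}=\frac7{30}$, the left side of \eqref{Rineq} is at most
\begin{equation}\label{IJ}
\Big(F_0+\frac1{4x}\Big)R+\eta^{1/5}Z(\eta)+\frac7{30}I-\frac75J,\qquad J=\int_\eta^xs^{1/5}Z(s)\int_s^x\frac{\bar F(y)}y\,dy\,ds .
\end{equation}

For $s\le y$, we have $Z(s)\bar F(y)\ge Z(y)\bar F(y)=-\partial_yZ$. Exchanging the integrals and then integrating by parts, we get
\[
J\ge\frac56\int_\eta^x(-\partial_yZ)\frac{y^{6/5}-\eta^{6/5}}y\,dy\ge\frac56\int_\eta^x(-\partial_yZ)(y^{1/5}-\eta^{1/5})\,dy\ge\frac I6-\frac56x^{1/5}Z(x).
\]
Thus $\frac7{30}I-\frac75J\le\frac76x^{1/5}Z(x)$.

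Finally, $Z$ is non-increasing, so $\frac65R\ge(x^{6/5}-\eta^{6/5})Z(x)$. In both cases of the definition of $\ell$, it follows that $x^{1/5}Z(x)\le\ell R/x+\eta^{1/5}Z(\eta)$. Inserting this in \eqref{IJ} proves \eqref{Rineq}.
\end{proof}

\begin{proposition}\label{super}
There is a continuous local $\Q$-martingale $\mathcal M$ such that
\[
d\mathcal E\le\Big[F_0\,\mathcal E+3\eta^{1/5}Z(\eta)\int_\eta^{v+\eta/2}x^{-7/8}\Phi\,dx\Big]dv+d\mathcal M .
\]
\end{proposition}

\begin{proof}
Let $e=x^{-7/8}R\Phi$ and $\rho=x^{1/8}R$. Let $L=x^{-1/2}\partial_\mu\Phi/\Phi$, with $L=0$ where $\Phi=0$. By \eqref{mudelta} and It\^o's formula, including the bracket of $R$ with $\mu$, the drift of $e$ is
\begin{multline*}
x^{-7/8}\Phi\Big[\mathcal R+L\int_\eta^xs^{1/5}Z(s)\big(\bar q(x)-\sigma^2\bar q(s)\big)ds\Big]\\
+\frac\rho{x^2}\Big[-\frac78\Phi+\frac{\sigma^2}2\partial_\mu^2\Phi-\frac12(\mu\partial_\mu+\delta\partial_\delta)\Phi\Big]+\frac\rho{x^{3/2}}\,k\,\partial_\delta\Phi .
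\end{multline*}
We apply Lemmas \ref{Phi} and \ref{weight} and the identity \eqref{kx}. Since $\frac14-\frac78-\frac{23}{24}=-\frac{19}{12}$, this drift is at most
\[
F_0e+3\eta^{1/5}Z(\eta)x^{-7/8}\Phi+\Big(\frac{7\ell}6-\frac{19}{12}\Big)\frac ex+\frac\rho\lambda\,k\,\partial_xk+\frac{540\rho}{x^{3/2}}\,k\delta .
\]

We integrate over the rays. There is no boundary term, because each ray enters the region at $x=\eta$, where $e=0$. Next, $\rho$ vanishes at $x=\eta$, $k$ vanishes at $x=v+\eta/2$, and $\partial_x\rho\ge(\frac18+\ell)\rho/x$. Integrating by parts and completing the square in $k$, we obtain
\begin{align*}
\int\Big(\frac\rho\lambda k\,\partial_xk+\frac{540\rho}{x^{3/2}}k\delta\Big)dx
&\le\int\rho\Big(-\frac{\frac18+\ell}{2\lambda x}k^2+\frac{540}{x^{3/2}}k\delta\Big)dx\\
&\le\int\frac{540\lambda}{\frac18+\ell}\,\frac{270\,\delta^2\rho}{x^2}\,dx\le\int\frac{9/50}{\frac18+\ell}\,\frac ex\,dx .
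\end{align*}
It remains to check that
\[
\frac{7\ell}6+\frac{9/50}{\frac18+\ell}\le\frac{19}{12}\qquad\text{for }0\le\ell\le\frac65 .
\]
The left side is convex in $\ell$. It equals $1.44$ at $\ell=0$, and it is less than $1.54$ at $\ell=\frac65$. Both values are below $\frac{19}{12}$.
\end{proof}

\subsection{The quintic equation: end of the proof}

We now show that the source term in Proposition \ref{super} is small.

\begin{lemma}\label{expo}
Let $\Gamma=\int_0^T\min(1,4v/\eta)^2F_0(v)\,dv$. Then $\Q(e^\Gamma\le\eta^{-1/100})\to1$ as $\eta\to0$. Moreover, for $\eta/2<V\le T$,
\[
\E_\Q\big[e^{-\Gamma}Z(\eta)|_{v=V}\big]\le(2T/\eta)^{1/100}.
\]
\end{lemma}

\begin{proof}
Under $\Q$, we have $z(-v,v)=W(2\arctan v)$, where $W$ is a standard Brownian motion. The parts of $\Gamma$ where $v\le\eta$ or $v\ge1$ have bounded expectation. The remaining part is at most $\frac\lambda6\int_\eta^{\pi/2}W(\tau)^6\tau^{-4}d\tau$. By the ergodic theorem for the stationary Ornstein--Uhlenbeck process $e^{s/2}W(e^{-s})$, this quantity is almost surely equivalent to $\frac{15\lambda}6\log\frac1\eta$. The first claim follows.

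For the second, we apply Lemma \ref{energy} with $p=2$ and $U=V-\eta$. We have $m_0\le\min(1,4v/\eta)^2$ and $\sigma^2H^2\le Q$. With $\phi=w/\sqrt x$, we also have
\begin{gather*}
\frac{N'}2-\frac{2F}x=\frac\lambda{x^2}\Big(\frac52\phi^4-\frac13\phi^6\Big)\le\frac{125\lambda}{6x^2}\le\frac1{100x^2},\\
\int_0^V\!\!\int_{I_v}\frac m{x^2}\,du\,dv\le\int_{-V}^{U}\frac{du}{V-u}=\log\frac{2V}\eta .
\end{gather*}
Therefore
\[
e^{M(V)-\Gamma}\le(2T/\eta)^{1/100}\exp\Big(\int_0^VH\,dG-\frac12\int_0^V\sigma^2H^2dv\Big).
\]
The last factor is the value of a positive local martingale starting at $1$, so its expectation is at most $1$. Since $m=1$ at $v=V$, we have $Z(\eta)|_{v=V}=e^{\bar M(V)}\le\frac12(e^{M(V)}+e^{\tilde M(V)})$.
\end{proof}

\begin{proposition}\label{cauchy}
As $\eta\to0$, $\sup_{\eta\le v\le T}\int_{2\eta}^{2v}|w-\tilde w|^2dx$ tends to $0$ in probability.
\end{proposition}

\begin{proof}
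Convergence and boundedness in probability are the same for $\PP$ and $\Q$. We use Proposition \ref{point} and \eqref{sum}, or else \eqref{class}, with $\gamma=0.49$. This gives $\Phi\le Yx^{-0.06}$ on $D_T$, where $Y$ is bounded in probability as $\eta\to0$. Since $\frac78+0.06<1$, the variable $\sup_{v\le T}\int x^{-7/8}\Phi\,dx$ is also bounded in probability.

We have $\mathcal E(\eta/2)=0$. By Proposition \ref{super},
\[
0\le\mathcal E(v)\exp\Big(-\int_{\eta/2}^vF_0\Big)\le\mathcal A(v)+\mathcal M'(v),
\]
where $\mathcal M'$ is a continuous local martingale starting at $0$, and
\[
\mathcal A(v)=3\eta^{1/5}\int_{\eta/2}^vZ(\eta)\Big(\int x^{-7/8}\Phi\,dx\Big)dv' .
\]
Since $\frac15-\frac2{100}>\frac16$, Lemma \ref{expo} and Markov's inequality show that $\mathcal A(T)<\eta^{1/6}$ with probability tending to $1$.

Stop when $\mathcal A$ reaches $\eta^{1/6}$. Then $\eta^{1/6}+\mathcal M'$ is a non-negative local martingale, so it exceeds $\eta^{1/7}$ with probability at most $\eta^{1/42}$. As $\int_{\eta/2}^TF_0\le\Gamma$, we get
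\[
\sup_{v\le T}\mathcal E(v)\le\eta^{1/7-1/100}
\]
with probability tending to $1$.

Finally, $Z\ge1$, so $R\gtrsim x^{6/5}$ for $x\ge2\eta$. Hence $x^{-7/8}R\Phi\ge c_T|w-\tilde w|^2$ there.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Only the last item remains. Proposition \ref{cauchy} shows that two adapted strong solutions coincide almost surely. In particular, this holds for two causal ones.

It also shows that $(w^\eps)$ is Cauchy in probability in $L^2(D_T\cap\{x\ge x_0\})$, for each $x_0>0$. By Proposition \ref{point} and \eqref{equi}, outside an event of arbitrarily small probability, $w^\eps$ lies within $O(\eps^{1/4})$ of a fixed compact subset of $C(D_T)$. Hence $(w^\eps)$ is Cauchy in probability for the uniform norm on $D_T$.

Its limit $w$ is causal, because each $w^\eps$ is. Choose $\eps_k\to0$ along which the convergence is almost sure, for every $T$. Proposition \ref{strong}, applied to this sequence, shows that $w$ is a strong solution and that $K_{\gamma,\nu}(w)<\infty$.
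\end{proof}

\section{Scattering}

\subsection{The outgoing free wave}

Let $\alpha>1$, and let $w$ be given by Proposition \ref{strong} or \ref{weak}. If $\alpha\le4$, take $0<\nu<\nu_\alpha$ and $0<\gamma<\frac12$. Summing the bounds on $A(u,X)$ over dyadic $X$ gives
\begin{equation}\label{decay}
|w|\le C\min\Big(1,\frac x{\jp u}\Big)^\gamma\jp u^{-\nu},\qquad\int_v^\infty|q(u,v')|\,dv'\le C\jp v^{-\nu}.
\end{equation}
Here we used that $z$ satisfies the first bound, because $b$ is H\"older continuous of every order less than $\frac12$ and vanishes at $\pm\frac\pi2$.

If $\alpha>4$, we choose the representative of $w$ for which $w-G(v)$ is locally absolutely continuous on almost every ray. By \eqref{mor} and Cauchy--Schwarz,
\begin{equation}\label{beta}
\beta(u):=\int_{u+1}^\infty|q(u,v)|\,dv\quad\text{belongs to }L^2(\R).
\end{equation}

\begin{definition}
We set $G_+(u)=-\lim_{v\to\infty}w(u,v)$ and $z_+=G_+(v)-G_+(u)$. We define the free wave $f_+$ by $rf_+=\frac a{\sqrt{4\pi}}z_+$.
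\end{definition}

The limit exists for every $u$ if $\alpha\le4$, and for almost every $u$ otherwise. Indeed, $G(v)\to0$ and $\partial_v(w-G(v))=q$. We obtain
\begin{equation}\label{tail}
w(u,v)+G_+(u)=G(v)-\int_v^\infty q(u,v')\,dv' .
\end{equation}

\begin{lemma}\label{nonzero}
The function $G_+$ belongs to $L^2_{\rm loc}(\R)$ and is not zero. Moreover, $\|G_+\|_{L^2(s,s+1)}\to0$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
For $\alpha\le4$, the bounds follow from \eqref{decay}. For $\alpha>4$, \eqref{tail} gives
\[
|G_+(u)|\le|w(u,u+y)|+|G(u+y)|+\beta(u)\qquad\text{for }y\ge\max(1,-2u).
\]
We average in $y$ over an interval of length one, which is $[1,2]$ when $u>0$. The bounds then follow from \eqref{mor} and \eqref{beta}.

For $u<0$, we have $G(u)-G_+(u)=\int_{-u}^\infty q(u,v)\,dv$. If $J\subset(-\infty,0)$ is compact, then $N$ is integrable on $D\cap\{u\in J\}$, by $\alpha>1$ and \eqref{decay} or \eqref{mor}. Since $\partial_uq=-N$, the function $G-G_+$ is locally absolutely continuous on $(-\infty,0)$. As $G$ has infinite variation on every interval, $G_+\ne0$.
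\end{proof}

\subsection{Proof of the scattering result}

\begin{proof}[Proof of Theorem \ref{scat}]
\emph{First item.} By \eqref{tail},
\[
w-z_+=G(v)-G_+(v)-\int_v^\infty q(u,v')\,dv' .
\]
As $t\to\infty$, each term tends to $0$ in $L^2((r_0,r_0+1),dr)$, uniformly in $r_0\ge1$. For the second term, this is Lemma \ref{nonzero}. For the third, it follows from \eqref{decay}, or from \eqref{beta} and dominated convergence. The same argument shows that $f$ and $f_+$ have the radiation field $-\frac a{\sqrt{4\pi}}G_+$, which is not zero.

\smallskip

\emph{Second item.} Let $\alpha\le4$ and $t\ge1$. Subtracting from \eqref{tail} its value at $u=v$, we get
\begin{equation}\label{diff}
w-z_+=\int_v^\infty\big(q(v,v')-q(u,v')\big)dv'=-\int_v^\infty\!\!\int_u^vN(u',v')\,du'\,dv' .
\end{equation}
The first expression is $O(v^{-\nu})$, by \eqref{decay}.

Given $0<\gamma<\frac12$, choose $\gamma'<\frac12$ so close to $\frac12$ that
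\[
\omega(s):=\int_0^\infty\min(s,y)\,y^{-\alpha}\min(1,y)^{\gamma'(\alpha+1)}dy\le Cs^\gamma\qquad\text{for }s\le1 .
\]
This is possible because $1<\alpha\le4$ and $\min(s,y)\le s^\gamma\min(1,y)^{1-\gamma}$. We now use \eqref{decay} with the exponent $\gamma'$. For $x\le1$, the last integral in \eqref{diff} is $O(v^{-\nu}\omega(x))$. This proves the claim for $\alpha<2$.

If $\alpha\ge2$, we can choose $\nu$ with $\nu(\alpha+1)>1$. The part $u'\ge v/2$ of the last integral in \eqref{diff} is, after rescaling, at most
\[
Cv^{2-\alpha-\nu(\alpha+1)}\,\omega\big(\min(1,x/v)\big)\le Cv^{1-\alpha}\min(1,x)^\gamma .
\]
The part $u'\le v/2$ is present only if $x\ge v/2\ge\frac12$. It is at most $Cv^{1-\alpha}\int_\R\jp{u'}^{-\nu(\alpha+1)}du'$, which is $O(v^{1-\alpha})$.

\smallskip

\emph{Third item.} We follow the classical argument of Glassey \cite{Gl}. Let $\alpha\le1$, and let $W(t,u)$ be the function $w$ in the coordinates $(t,u)$. Then
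\[
\partial_t^2W+2\partial_t\partial_uW=-4\lambda\big(2(t-u)\big)^{-\alpha}|W|^\alpha W .
\]
Suppose that $W(t)\to W_\infty\ne0$ in $L^2_{\rm loc}$. Choose $\varphi\in C_c^\infty(\R)$ with $\int|W_\infty|^\alpha W_\infty\varphi\,du\ne0$. The functions $a_0(t)=\int W\varphi\,du$ and $a_1(t)=\int W\varphi'\,du$ are bounded for large $t$. Since $\alpha+1\le2$, we have
\[
(a_0'-2a_1)'=t^{-\alpha}(c_0+o(1))\qquad\text{with }c_0\ne0 .
\]
As $t^{-\alpha}$ is not integrable at infinity, $a_0'$ tends to $+\infty$ or to $-\infty$. This contradicts the boundedness of $a_0$.
\end{proof}

\end{document}
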